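# Flag varieties and the Spencer condition: a short proof by lowest weight vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu classified the flag varieties that satisfy the Spencer condition of Hwang and Li. We give a short proof of the full classification by evaluating lowest weight tensors at a highest weight vector. The proof uses no sheaf cohomology, no geometry of lines and no computer calculation. It also classifies the flag varieties with injective Gaussian map without using Kumar's surjectivity theorem.

## 1. Introduction

Let $Z\subset\mathbb PU$ be a flag variety, that is, the closed orbit of a connected complex reductive group acting irreducibly on $U$. We ignore the trivial case of a point. Let $\hat Z\subset U$ be the affine cone, and let $T_x\subset U$ be its tangent space at a nonzero point $x$. With $x$ ranging over these points, put

$$
\begin{aligned}
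\mathfrak{aut}(\hat Z)&=\{B\in\operatorname{End}U: Bx\in T_x\text{ for all }x\},\\
\Xi&=\{\sigma\in\operatorname{Hom}(\Lambda^2U,U):\sigma(x,T_x)\subset T_x\text{ for all }x\},\\
K&=\{\omega\in\Lambda^2U^*:\omega(x,T_x)=0\text{ for all }x\}.
\end{aligned}
$$

The space $K$ is the kernel of the Gaussian map, and $K\otimes U\subset\Xi$. The Spencer map is

$$
\partial:\operatorname{Hom}(U,\mathfrak{aut}(\hat Z))\to\operatorname{Hom}(\Lambda^2U,U),\qquad \partial h(x,y)=h(x)y-h(y)x .
$$

The *Spencer condition* is the inclusion $\Xi\subset\operatorname{Im}\partial$.

Consider the following families, in their standard embeddings. We write $Q^1=v_2(\mathbb P^1)$ and $Q^2=\mathbb P^1\times\mathbb P^1$, and $\mathbb S_n$ is the spinor variety of $D_n$.

- **(I)** The varieties of minimal rational tangents of irreducible Hermitian symmetric spaces: $\mathbb P^n$, $\mathbb P^k\times\mathbb P^l$, $v_2(\mathbb P^n)$, $Gr(2,n)$, $Q^n$, $\mathbb S_5$, $E_6/P_1$.
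- **(II)** The subadjoint varieties: $\mathbb P^1\times Q^m$ $(m\ge1)$, $v_3(\mathbb P^1)$, $Lag(3,6)$, $Gr(3,6)$, $\mathbb S_6$, $E_7/P_7$.
- **(III)** The adjoint varieties of simple Lie algebras. Those of types $A_1$ and $C_n$, including $B_2=C_2$, are Veronese varieties, and we count them in (I) only.
- **(IV)** The symplectic Grassmannians $Gr_\omega(2,2n)$ $(n\ge3)$, and $F_4/P_4$.

**Theorem** (Liu [Liu, Theorem C]). *A flag variety satisfies the Spencer condition if and only if it belongs to (I)–(IV) and is none of the following:*

$$
\mathbb P^1\times Q^1,\qquad \text{the adjoint variety of }\mathfrak{sl}_n\ (n\ge4),\qquad Gr_\omega(2,2n)\ (n\ge4). \tag{E}
$$

### Previous work

Hwang and Li [HL] introduced the condition in their criterion for a characteristic conic connection to induce a torsion-free principal connection. They settled the adjoint varieties. Čap and Neusser [CN] treated the subadjoint varieties.

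To my knowledge, the only previous proof of the full theorem is Liu's. Its inputs include:

- Kumar's theorem on the Gaussian map [Ku], classifications of exterior squares, and a computer calculation for $E_6$;
- the theory of Euler-symmetric varieties and the classification of nonzero prolongations;
- the Borel–Weil–Bott theorem;
- the varieties of lines through a point of $Z$, and their automorphism algebras.

### What is new

The contribution is a proof that needs none of these inputs. There are three main simplifications.

1. One bilinear form, the Parthasarathy–Ranga Rao–Varadarajan component of $U^*\otimes U^*$, decides whether $K=0$ for all fundamental weights (§3).
2. A lowest weight vector of $\Xi$ is determined modulo $K\otimes U$ by at most three scalars. We match these by explicit elements of $\operatorname{Im}\partial$ (§5). A single lowest weight vector also decides whether $K\otimes U\subset\operatorname{Im}\partial$ (§4).
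3. Two explicit tensors exclude all the varieties in (E) (§6).

Several ideas come from earlier work. The subspace $K\otimes U$ appears in Fu–Hwang [FH]. Treating it first, by means of a grading element and the faithfulness of the isotropy action, is Liu's strategy. The product of forms in §3 is Choe's construction [Ch], as adapted in [Liu]. The implication $T^2=U\Rightarrow K=0$ below is [HM, Proposition 1.3.1]. We prove everything we use from these sources.

## 2. Lowest vectors

### Notation

Let $\mathfrak g\subset\operatorname{End}U$ be a semisimple Lie algebra acting irreducibly, with closed orbit $Z$. Then $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb C\,\mathrm{id}$ lies in $\mathfrak{aut}(\hat Z)$. When drawing consequences from the Spencer condition, we choose $\mathfrak g$ so that equality holds. When verifying the condition, any choice is legitimate. We then take the usual one, which in (I) and (II) is the Hermitian symmetric presentation.

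Fix a Cartan subalgebra $\mathfrak t$ and simple roots, numbered as in [Bou]. Roots are extended by zero on $\mathrm{id}$. For every root $\eta$, positive or negative, let $f_\eta$ be a root vector of weight $-\eta$. Let $\mathfrak n$ be the span of the $f_\eta$ with $\eta>0$, and let $N=\exp\mathfrak n$.

Let $u$ and $u_-$ be highest and lowest weight vectors of $U$, with weights $\lambda$ and $w_0\lambda$. Put

$$
R=\{\text{roots }\gamma:(\lambda,\gamma)>0\},\qquad \Phi_0=\{\text{roots }\eta:(\lambda,\eta)=0\},
$$

and let $S$ be the set of simple roots in $R$. Since $U$ is faithful, $R$ spans $\mathfrak t^*$. It is stable under the reflections in $\Phi_0$.

Let $\mathfrak p\subset\hat{\mathfrak g}$ be the stabilizer of $\mathbb Cu$. It preserves the subspaces

$$
T=T_u=\hat{\mathfrak g}u=\mathbb Cu\oplus\bigoplus_{\gamma\in R}\mathbb Cf_\gamma u,\qquad
T^2=\hat{\mathfrak g}T=T+\operatorname{span}\{X^2u:X\in\mathfrak n\}.
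$$

The weight spaces of $T$ are one-dimensional. A $\mathfrak p$-stable subspace containing $u_-$ is all of $U$.

### Classical facts

We use basic root theory, the tables in [Bou], and the list of Hermitian symmetric spaces. In particular, $f_\eta$ is injective on a weight space of weight $\mu$ whenever $(\mu,\eta)>0$. We also use the following facts.

- **(F1)** For a $\mathfrak g$-module $M$, evaluation at $u$ identifies $\operatorname{Hom}_{\mathfrak n}(U,M)$ with the space of $m\in M$ such that $f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}m=0$ for all simple $\alpha$. This is the presentation of $U$ by generators and relations [Hu, §21.4].
- **(F2)** $Z$ is cut out by quadrics (Kostant; see [Lic]). It equals $\mathbb PU$ only for the standard modules of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ and their duals.
- **(F3)** The root spaces of all roots in $R$ with given coefficients at $S$ span an irreducible module for the Levi subalgebra of $\mathfrak p$, and so do their opposites [Ko].

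### Two formulas

A *lowest vector* in a module is a weight vector killed by $\mathfrak n$. Lowest vectors generate any finite-dimensional module, and their weights are antidominant. A lowest vector in the image of a homomorphism has a lowest preimage.

The orbit $N[u]$ is dense in $Z$. Hence an $\mathfrak n$-invariant bilinear map $\sigma$ is determined by $\sigma(u,\cdot)$. If it is skew, its membership in $\Xi$, $K$ or $K\otimes U$ can be tested at the single point $x=u$.

Let $\sigma$ be skew and $\mathfrak n$-invariant, and let $X,Y\in\mathfrak n$. Symmetrizing the identity $X\sigma(u,Yu)=\sigma(Xu,Yu)+\sigma(u,XYu)$ gives

$$
X\sigma(u,Yu)+Y\sigma(u,Xu)=\sigma\big(u,(XY+YX)u\big). \tag{1}
$$

For scalar-valued forms the left side is zero. Thus every lowest vector $\omega\in K$ satisfies $\omega(u,T^2)=0$.

Call $H\in\hat{\mathfrak g}$ *admissible* if $(\operatorname{ad}f_\alpha)^{\langle\lambda,\alpha^\vee\rangle+1}H=0$ for all simple $\alpha$. By (F1), the $\mathfrak n$-invariant maps $U\to\hat{\mathfrak g}$ are the maps $h_H$ with $h_H(u)=H$ admissible. Since $h_H(Xu)=[X,H]$, we have

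$$
\partial h_H(u,Xu)=2HXu-XHu\qquad(X\in\mathfrak n). \tag{2}
$$

In particular, $\partial h_H\in\Xi$ for every admissible $H\in\mathfrak p$. If $H$ is a root vector in $\mathfrak p$, then $\partial h_H(u,\cdot)=2H$ on $T$. If $H\in\mathfrak t\oplus\mathbb C\,\mathrm{id}$ and $Hu=cu$, then

$$
\partial h_H(u,f_\gamma u)=(c-2\gamma(H))f_\gamma u\qquad(\gamma\in R). \tag{3}
$$

Every $H\in\mathfrak t\oplus\mathbb C\,\mathrm{id}$ on which $\Phi_0$ vanishes is admissible.

**Lemma 1.** *No root vector annihilates $T$. If $T\ne U$, the stabilizer of $T$ in $\hat{\mathfrak g}$ is $\mathfrak p$.*

*Proof.* If $\eta\in R$, then $f_\eta u\ne0$. If $-\eta\in R$, then $f_\eta f_{-\eta}u\ne0$. If $\eta\in\Phi_0$, some $\gamma\in R$ has $(\gamma,\eta)<0$, and then $f_\eta f_\gamma u\ne0$.

A stabilizer larger than $\mathfrak p$ contains $f_\alpha$ for some $\alpha\in S$. Let $\theta$ be the highest root of any simple ideal, so that $f_\theta$ is central in $\mathfrak n$. The vector $f_\theta f_\alpha u=f_\alpha f_\theta u$ lies in $T$, so it vanishes because $\alpha+\theta$ is not a root. Hence

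$$
1\le\langle\lambda,\theta^\vee\rangle\le\langle\alpha,\theta^\vee\rangle .
$$

It follows that $\mathfrak g$ is simple, and that either $\alpha=\theta$ or $\langle\lambda,\theta^\vee\rangle=1$. In both cases $S=\{\alpha\}$. The vectors $f_{\alpha'}$ for the other simple roots kill $u$, and hence kill $f_\theta u$. So $f_\theta u\in T$ is a lowest vector, and $T=U$. ∎

### Hermitian gradings

Call $(\mathfrak g,\lambda)$ *Hermitian* if some $E\in\mathfrak t$ has $\gamma(E)=1$ for all $\gamma\in R$. The reflections in $\Phi_0$ then fix $E$, so $\Phi_0$ vanishes on $E$. Thus $Z$ is a product of irreducible Hermitian symmetric spaces, say of ranks $r_j$, embedded by $\mathcal O(m_1,\dots,m_s)$. The eigenspace decomposition of $E$ is

$$
U=U_0\oplus\dots\oplus U_r,\qquad r=(\lambda-w_0\lambda)(E)=\sum_j m_jr_j ,
$$

where $U_k$ is spanned by the vectors $f_{\gamma_1}\cdots f_{\gamma_k}u$ with $\gamma_i\in R$. In particular $T^2=U_0\oplus U_1\oplus U_2$.

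The varieties in (I) have $r\le2$. The irreducible factors of rank at most three with self-dual minimal embedding are:

- rank one: $\mathbb P^1$;
- rank two: $Q^m$ with $m\ge3$;
- rank three: $Lag(3,6)$, $Gr(3,6)$, $\mathbb S_6$, $E_7/P_7$.

Therefore (II) consists exactly of the Hermitian cases with $U\cong U^*$ and $r=3$.

## 3. The case $K=0$

**Proposition 2.** *$K=0$ if and only if $Z$ belongs to (I), (III) or (IV).*

*Proof.* For these varieties $T^2=U$. In (I) this holds because $r\le2$. In (III) and (IV) it holds because $\lambda$ is a root and $f_\lambda^2u$ is a lowest vector. By the consequence of (1), $K$ has no nonzero lowest vector, so $K=0$.

Conversely, assume $K=0$.

*Non-fundamental weights.* Suppose $\lambda=\lambda'+\lambda''$ with both summands nonzero and dominant. Embed $U$ in the corresponding product $U'\otimes U''$, with $u=u'\otimes u''$. Suppose that a nonzero symmetric form $q$ on $U'$ defines a quadric containing the closed orbit $Z'$. Choose a nonzero skew form $\omega$ on $U''$.

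The restriction of $q\otimes\omega$ to $U$ lies in $K$, because $q(x',T_{x'})=0$ for $x'\in\hat Z'$. On the other hand, if $G$ is the simply connected group of $\mathfrak g$, then

$$
(q\otimes\omega)(gu,g'u)=q(gu',g'u')\,\omega(gu'',g'u'')
$$

is a product of two nonzero regular functions on the irreducible variety $G\times G$. So the restriction is nonzero, a contradiction.

By (F2) and symmetry, each of $U',U''$ is a standard or dual standard module of a simple ideal of type $A$ or $C$. Hence $Z$ is $\mathbb P^k\times\mathbb P^l$, $v_2(\mathbb P^n)$, or an adjoint variety of type $A$.

*Fundamental weights.* Now $\mathfrak g$ is simple. Let $\nu$ be the dominant Weyl conjugate of $\lambda+w_0\lambda$. We claim that

$$
2\lambda-\nu\ \text{ is a sum of at most two roots.} \tag{4}
$$

The irreducible module $V(\nu)$ occurs in $U\otimes U$ [PRV]. Indeed, its extremal vector of weight $\lambda+w_0\lambda$ satisfies the equations in (F1), since $w_0\lambda$ is antidominant. So $\operatorname{Hom}(U,V(\nu))$ has a lowest vector of weight $w_0\lambda$, and therefore contains $U$.

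Consequently there is a nonzero lowest vector $b\in U^*\otimes U^*$ of weight $-\nu$. We may take $b$ symmetric or skew. To prove (4), it suffices to show that $b(u,T^2)\ne0$.

Suppose $b(u,T^2)=0$. If $b$ is skew, then $b\in K=0$, a contradiction. If $b$ is symmetric, then for each $X\in\mathfrak n$ the form $b(\cdot,X\cdot)$ is skew. It belongs to $K$, because for $g\in N$ we have

$$
b(gu,XgT)\subset b(gu,gT^2)=0 .
$$

So $b(u,\cdot)$ vanishes on $\mathbb Cu+\mathfrak nU=U$, and again $b=0$. This proves (4).

It remains to read off the solutions of (4). In the classical types, roots have $\ell^1$-norm at most $2$ in the standard coordinates. So $\|2\lambda-\nu\|_1\le4$.

- Let $\lambda=\varepsilon_1+\dots+\varepsilon_k$. In types $B,C,D$ we have $\nu=0$. For $\mathfrak{sl}_n$ we may assume $2k\le n$, and then $\nu=\varepsilon_1+\dots+\varepsilon_{2k}$. In all cases the norm is $2k$, so $k\le2$. This gives projective spaces, quadrics, $Gr(2,n)$, $Gr_\omega(2,2n)$ and the orthogonal adjoint varieties.
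- Let $\lambda$ be a spin weight in rank $n$. The norm is $n$, except for $D_n$ with $n$ odd, where $\nu=\varepsilon_1$ and the norm is $n-1$. This gives $\mathbb P^3$, $Q^6$ and $\mathbb S_5$.

In the exceptional types, normalize long roots to have squared length $2$.

- If $U$ is self-dual, then $\nu=0$, so $|\lambda|^2\le2$. The fundamental weights with this property are the dominant roots and the weight $\varpi_7$ of $E_7$. The latter violates (4): the coefficient of $\alpha_7$ is $3$ in $2\varpi_7$, and at most $1$ in a root. The dominant roots give the adjoint varieties, $F_4/P_4$, and $G_2/P_1=Q^5$.
- Otherwise $\mathfrak g=E_6$, and up to duality $\lambda=\varpi_1$ or $\varpi_3$. The first gives $E_6/P_1$. For the second, $|\lambda|^2=10/3$ and $|\nu|^2=|\varpi_3-\varpi_5|^2=4/3$. Hence $(2\lambda-\nu,\lambda)\ge(20-\sqrt{40})/3>4$. This violates (4), since $(\gamma,\lambda)\le2$ for every root $\gamma$. ∎

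## 4. The case $K\ne0$

**Proposition 3.** *We have $0\ne K\otimes U\subset\operatorname{Im}\partial$ if and only if $Z$ belongs to (II). In that case $\dim K=1$.*

*Proof.* We begin with a calculation valid in any Hermitian case. Let $H_0\in\mathfrak t\oplus\mathbb C\,\mathrm{id}$ act on $U_k$ by $2-k$. It is admissible; put $h_0=h_{H_0}$. For $\gamma\in R$ we have $h_0(f_\gamma u)=f_\gamma$. These root vectors commute, so $h_0(U_k)=0$ for $k\ge2$. Together with (3), this gives

$$
\partial h_0(u,T)=0,\qquad \partial h_0(u,y)=(2-k)y\quad(y\in U_k,\ k\ge2). \tag{5}
$$

Thus the image of $\partial h_0(u,\cdot)$ is $\bigoplus_{k\ge3}U_k$.

Let $Z$ belong to (II). By self-duality, this image is $U_3=\mathbb Cu_-$. By $N$-invariance, $\partial h_0=\omega\otimes u_-$, where $\omega\in K$ is a nonzero lowest vector of weight zero. Every lowest vector of $K$ vanishes on $u\otimes T^2$, and $T^2$ has codimension one. So $\omega$ is the only lowest vector of $K$ up to scale, and $K=\mathbb C\omega$. The irreducible module $K\otimes U$ meets $\operatorname{Im}\partial$ nontrivially, so it is contained in it.

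Conversely, assume $0\ne K\otimes U\subset\operatorname{Im}\partial$. Then $T\ne U$. Choose a nonzero lowest vector $\omega\in K$. We can write $\omega\otimes u_-=\partial h_H$ for a nonzero admissible weight vector $H$.

By (2), $2HXu=XHu$ for all $X\in\mathfrak n$. Equivalently, $HXu=[X,H]u$. So $H$ preserves $T$, and $H\in\mathfrak p$ by Lemma 1. If $H$ were a root vector, we would have $Hu=0$ and hence $HT=0$, contrary to Lemma 1. Therefore $H\in\mathfrak t\oplus\mathbb C\,\mathrm{id}$.

Write $Hu=cu$. By (3), $\gamma(H)=c/2$ for all $\gamma\in R$. Since $R$ spans $\mathfrak t^*$ and $H\ne0$, we have $c\ne0$. So we are in a Hermitian case, and after scaling $H=H_0$.

By (5), $\bigoplus_{k\ge3}U_k=\mathbb Cu_-$, so $r=3$. The weight of $\omega$ is $-\lambda-w_0\lambda$. It is antidominant and fixed by $w_0$, so it is zero. Thus $U\cong U^*$, and $Z$ belongs to (II). ∎

## 5. The quotient $\Xi/(K\otimes U)$

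**Proposition 4.** *If $Z$ belongs to (I)–(IV) but not to (E), then $\Xi\subset\operatorname{Im}\partial+K\otimes U$.*

*Proof.* We first record the root data of these varieties. The *degree* of a root is the sum of its coefficients at $S$.

- For $\alpha\in S$ we have $\langle\lambda,\alpha^\vee\rangle=1$, unless $Z$ is $v_2(\mathbb P^n)$ or $v_3(\mathbb P^1)$.
- Each simple ideal has exactly one root in $S$, except in the adjoint case $A_2$, where $\Phi_0=\varnothing$.
- In (I)–(III), each $\alpha\in S$ is long in its simple ideal.
- In (I) and (II), all roots in $R$ have degree one.
- In (III) and (IV), $\lambda$ is a root and $\deg\gamma=\langle\gamma,\lambda^\vee\rangle\le2$. Let $\beta$ be the lowest root of degree two. In (III) the only root of degree two is $\beta=\lambda$.

It suffices to treat a lowest vector $\sigma\in\Xi$. Write its weight as $-\lambda-\delta$, so that $\lambda+\delta$ is dominant. Put

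$$
A=\sigma(u,\cdot)|_T\in\operatorname{End}T .
$$

If $A=0$, then $\sigma\in K\otimes U$. We will reduce to this case by subtracting tensors $\partial h_H$, with $H\in\mathfrak p$ admissible of weight $-\delta$. These are lowest vectors of $\Xi$ of the same weight as $\sigma$.

The operator $A$ kills $u$ and lowers weights by $\delta$. It commutes with $\mathfrak n_0=\mathfrak n\cap\mathfrak p$, because $\mathfrak n_0$ kills both $u$ and $\sigma$. By (F3), $A$ is therefore determined by the vectors

$$
Af_\alpha u\quad(\alpha\in S),\qquad\text{together with }Af_\beta u\text{ in (III) and (IV)}.
$$

**Step 1: the case $\delta=0$.** Here $A$ multiplies each $f_\alpha u$, and $f_\beta u$, by a scalar. Take $H\in\mathfrak t\oplus\mathbb C\,\mathrm{id}$ on which $\Phi_0$ vanishes. The numbers $c$ and $\alpha(H)$, $\alpha\in S$, can be chosen freely. By (3), we can match the scalars on the $f_\alpha u$.

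Adding $2t$ to $c$ and $t$ to each $\alpha(H)$ preserves these scalars and changes $c-2\beta(H)$ by $-2t$. So we can also match the scalar on $f_\beta u$.

From now on $\delta\ne0$. By (2), if $\delta$ is a root outside $R$ and $f_\delta$ is admissible, we may subtract any multiple of $f_\delta|_T$ from $A$.

**Step 2: if $Af_\alpha u\ne0$ for some $\alpha\in S$, then $\delta$ is a root.** This vector is a multiple of $u$, or of $f_\gamma u$ with $\gamma=\alpha+\delta\in R$.

For the Veronese varieties, $\alpha=\varepsilon_1-\varepsilon_2$ and $R=\{\varepsilon_1-\varepsilon_j\}$. So either $\delta=-\alpha$, or $\delta$ is a positive root in $\Phi_0$.

In all other cases $f_\alpha^2u=0$, and (1) gives $f_\alpha Af_\alpha u=0$. This excludes multiples of $u$, and shows that $f_\alpha f_\gamma u=0$. Hence $(\lambda-\gamma,\alpha)\le0$, so $(\gamma,\alpha)>0$. Therefore $\delta=\gamma-\alpha$ is a positive root.

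In (III) and (IV) we also have

$$
\alpha+\delta\ne\lambda. \tag{6}
$$

Indeed, $\langle\lambda-\alpha,\lambda^\vee\rangle=1$, so $f_\alpha f_\lambda u=f_\lambda f_\alpha u\ne0$.

**Step 3: in (I)–(III), we can arrange that $Af_\alpha u=0$ for all $\alpha\in S$.** Suppose $Af_\alpha u\ne0$. In the Veronese case with $\delta=-\alpha$, the vector $f_{-\alpha}$ is admissible because $\langle\lambda,\alpha^\vee\rangle\ge2$. It does not kill $f_\alpha u$, so we subtract a suitable multiple of it.

Otherwise, Step 2 and (6) show that $\delta$ is a positive root in $\Phi_0$ and that $\gamma=\alpha+\delta$ is a root. Since $\alpha$ is long, every root $\eta\ne\pm\alpha$ has $|\langle\eta,\alpha^\vee\rangle|\le1$. Hence $\langle\delta,\alpha^\vee\rangle=-1$. We check that $f_\delta$ is admissible.

- The weight $\delta+2\alpha$ is not a root, since it pairs to $3$ with $\alpha^\vee$.
- The other roots in $S$ belong to other simple ideals.
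- Suppose that $\alpha'\in\Phi_0$ is simple and $\delta+\alpha'$ is a root. Then
$$
-1\le\langle\delta+\alpha',\alpha^\vee\rangle=-1+\langle\alpha',\alpha^\vee\rangle\le-1 .
$$
So $\alpha'\perp\alpha$, and $\gamma+\alpha'$ is a root. Thus $f_{\alpha'}$ kills $f_\alpha u$ but not $f_\gamma u$. This is impossible, because $f_{\alpha'}$ commutes with $A$.

Since $f_\delta f_\alpha u\ne0$, subtracting a multiple of $f_\delta$ makes $Af_\alpha u=0$. For any other $\alpha''\in S$, we have $Af_{\alpha''}u=0$ because $\alpha''+\delta$ is neither a root nor zero. This finishes (I) and (II).

**Step 4: family (III).** Here $U=\mathfrak g$, and it remains to treat $Af_\lambda u$. This vector is killed by $\mathfrak n_0$, because $f_\lambda u$ is. If it is nonzero, it is a root vector of weight $-\delta$, of degree one or two. By (F3), either $-\delta=\alpha\in S$ or $-\delta=\lambda$.

The first case is impossible, since $\lambda-\alpha$ is not dominant. In the second case, $f_{-\lambda}$ is a multiple of $u$, and it is admissible by (F1) applied to the identity map $U\to\mathfrak g$. It kills each $f_\alpha u$ but not $f_\lambda u$. Subtracting a multiple of it gives $A=0$.

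**Step 5: family (IV).** The two cases have the following data, where $\theta$ is the highest root. In both cases $\theta+\beta=2\lambda$.

| | $\lambda$ | $\alpha$ | $\beta$ | $\theta$ | dominant chamber |
|---|---|---|---|---|---|
| $C_3$ | $(1,1,0)$ | $(0,1,-1)$ | $(0,2,0)$ | $(2,0,0)$ | $x_1\ge x_2\ge x_3\ge0$ |
| $F_4$ | $(1,0,0,0)$ | $\frac12(1,-1,-1,-1)$ | $(1,-1,0,0)$ | $(1,1,0,0)$ | $x_2\ge x_3\ge x_4\ge0$, $\ x_1\ge x_2+x_3+x_4$ |

Assume $A\ne0$, so that $\delta$ lies in the root lattice. Put $\deg\mu=\langle\mu,\lambda^\vee\rangle$ for every weight $\mu$. The weights of $T$ have nonnegative degree, and $f_\alpha u$ and $f_\beta u$ have degrees $1$ and $0$. So $\deg\delta\le1$.

If $\deg\delta=1$, then $Af_\beta u=0$ and $Af_\alpha u\ne0$, so $\delta$ is a root by Step 2. The only root $\delta$ of degree one with $\lambda+\delta$ dominant is $\lambda-\alpha$, and (6) excludes it.

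So $\lambda+\delta$ is a dominant element of the root lattice of degree at most two. By the table, it is $0$, $\lambda$ or $\theta$. The value $\lambda$ was treated in Step 1. For the value $0$, the vectors $Af_\alpha u$ and $Af_\beta u$ have weights $2\lambda-\alpha$ and $\theta$. Both weights are longer than $\lambda$, so $A=0$.

There remains $\delta=\theta-\lambda=\lambda-\beta$. Now $Af_\alpha u$ has weight $\beta-\alpha$, and $Af_\beta u=a f_\lambda u$ for a scalar $a$. The weight $\lambda-\alpha-\beta$ is longer than $\lambda$, so $f_\alpha f_\beta u=f_\beta f_\alpha u=0$. By (1),

$$
f_\beta Af_\alpha u=-a f_\alpha f_\lambda u .
$$

Since $(\beta-\alpha,\beta)>0$, the equality $a=0$ implies $A=0$.

- For $F_4$, the vector $f_{\varepsilon_4}\in\mathfrak n_0$ kills $f_\beta u$ but not $f_\lambda u$. So $a=0$.
- For $C_3$, $\delta$ is the simple root $\varepsilon_1-\varepsilon_2$, and $f_\delta$ is admissible by the Serre relations. Since $f_\delta f_\beta u\ne0$, subtracting a multiple of $f_\delta$ makes $a=0$. ∎

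## 6. The exceptions

**Proposition 5.** *The varieties in (E) do not satisfy the Spencer condition.*

*Proof.* By the definition of $\partial$, every $\sigma\in\operatorname{Im}\partial$ satisfies

$$
\sigma(x,y)\in T_x+T_y\qquad\text{for all nonzero }x,y\in\hat Z. \tag{7}
$$

We exhibit elements of $\Xi$ that violate (7).

*The variety $\mathbb P^1\times Q^1$.* Write $U=\mathbb C^2\otimes\mathfrak{sl}_2$. The cone consists of the tensors $a\otimes e$ with $e$ nilpotent. If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple, then

$$
T_{a\otimes e}=\mathbb C^2\otimes e+\mathbb C\,a\otimes h .
$$

Fix a basis $a_1,a_2$ of $\mathbb C^2$ and a linear form $\ell$ with $\ell(a_1)=1$. Define

$$
\sigma(a\otimes X,\ b\otimes Y)=\ell(a)\ell(b)\,a_2\otimes[X,Y].
$$

Then $\sigma(a\otimes e,T_{a\otimes e})\subset\mathbb C^2\otimes e$, so $\sigma\in\Xi$. For $x=a_1\otimes e$ and $y=a_1\otimes f$, we have $\sigma(x,y)=a_2\otimes h\notin T_x+T_y$.

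*The varieties $Gr_\omega(2,2n)$, $n\ge4$.* Let $V=W\oplus W^*$, where $\dim W=n$, with dual bases $w_i,w_i^*$ and the standard symplectic form $\Omega$. Regard $\Omega$ as a linear form on $\Lambda^2V$, so that $U=\ker\Omega$. For a nonzero $x=a\wedge b\in\hat Z$, we have $T_x=\tilde T_x\cap U$, where

$$
\tilde T_x=\mathfrak{gl}(V)x=a\wedge V+b\wedge V .
$$

Put $x_0=w_1\wedge w_2^*$ and $y_0=w_3\wedge w_4^*$. Let $\phi\in\Lambda^4V^*$ be the coordinate function of the basis vector $x_0\wedge y_0$. Define $k:\Lambda^2V\to\mathfrak{gl}(V)$ and $\sigma$ by

$$
\Omega(k(x)c,d)=\phi(x\wedge c\wedge d)\quad(c,d\in V),\qquad \sigma(x,y)=k(x)y-k(y)x .
$$

The expression $\Omega(k(x)y)=2\phi(x\wedge y)$ is symmetric in $x$ and $y$, so $\sigma$ takes values in $U$. For $x=a\wedge b$, the operator $k(x)$ kills $a$ and $b$, and therefore preserves $\tilde T_x$. Also $k(y)x\in\tilde T_x$ for every $y$. Hence $\sigma\in\Xi$.

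Suppose that $\sigma(x_0,y_0)=t-s$ with $s\in T_{x_0}$ and $t\in T_{y_0}$. Then

$$
k(x_0)y_0-t=k(y_0)x_0-s\ \in\ \tilde T_{x_0}\cap\tilde T_{y_0}=\langle w_1,w_2^*\rangle\wedge\langle w_3,w_4^*\rangle\subset\ker\Omega .
$$

But $\Omega$ takes the value $2$ on the left side. So (7) fails.

*The adjoint varieties of $\mathfrak{sl}_n$, $n\ge4$.* Let $\mathbb C^*$ act with weight $1$ on $W$ and weight $-1$ on $W^*$. It preserves $\Omega$ and $\phi$, and hence the tensor $\sigma$ just defined. So $\sigma$ restricts to the fixed subspace

$$
U'=U\cap(W\wedge W^*)\cong\mathfrak{sl}(W).
$$

The cone over the adjoint variety is $\hat Z\cap U'$, and its tangent spaces are $T_x\cap U'$. The restriction of $\sigma$ therefore lies in the space $\Xi$ of the adjoint variety. It violates (7) at the same points $x_0,y_0\in U'$. ∎

## 7. Proof of the theorem

Suppose that the Spencer condition holds. Then $K\otimes U\subset\operatorname{Im}\partial$. By Propositions 2 and 3, $Z$ belongs to (I)–(IV). By Proposition 5, it does not belong to (E).

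Conversely, let $Z$ belong to (I)–(IV) but not to (E). Propositions 2 and 3 give $K\otimes U\subset\operatorname{Im}\partial$. Proposition 4 then gives $\Xi\subset\operatorname{Im}\partial$. ∎

Propositions 2 and 3 also reprove Theorems A and B of [Liu].
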